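\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\FK}{\mathcal{E}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aff}{Aff}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
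\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Semisimple PBW deformations of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T05; Secondary 16S80, 32S60}

\begin{abstract}
We prove that a finite-dimensional complex Nichols algebra over a finite group
has a semisimple PBW deformation whenever each simple summand of its generating
Yetter--Drinfeld module has an invariant defining relation. The hypothesis holds
for all twelve known examples with indecomposable non-abelian support. For
instance, the Nichols algebras of dimension $326592$ deform to seven copies of
the algebra of $216\times216$ matrices. The proof uses the hard Lefschetz theorem
to construct a derivation whose eigenvalues on the radical are both positive and
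negative.

Keywords: Fomin--Kirillov algebra, Galois object, hard Lefschetz theorem, Nichols
algebra, PBW deformation, semisimple algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Graded algebras that are hard to describe often become transparent after a
deformation. A PBW deformation of a graded algebra $B$ is a filtered algebra with
associated graded algebra $B$. If $B$ is finite-dimensional, the best one can hope
for is a PBW deformation that is semisimple. Exterior algebras have such
deformations, namely the Clifford algebras of nondegenerate quadratic forms. So do
the positive parts of small quantum groups, by the work of De Concini, Kac and
Procesi~\cite{DK,DKP}. Their framework has been extended to other Nichols algebras
of diagonal type in~\cite{An,AAY}.

No such theory is available for Nichols algebras over non-abelian groups. Twelve
finite-dimensional examples with indecomposable non-abelian support are
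known~\cite{AG,FK,Gr,HLV,MS}. Their dimensions range from $12$ to $8294400$, and
they are the building blocks in the classification of pointed Hopf algebras. The
list is complete for solvable groups~\cite{AHV}. It contains the Fomin--Kirillov
algebras $\FK_3$, $\FK_4$ and $\FK_5$, whereas $\FK_n$ is now known to be
infinite-dimensional for $n\ge6$~\cite{AAHLRV,Zh}.

Heckenberger and Vendramin~\cite{HV} proposed to study these algebras through
their PBW deformations. By explicit calculation they found that the examples of
dimensions $12$ and $72$ are generically deformed to semisimple algebras, and
they asked when the deformations of the other examples are
semisimple~\cite[Problem~1]{HV}. Deformations of $\FK_4$ were considered
in~\cite{AH}. For the affine racks, deformations were constructed by computer
in~\cite{GV}, following the strategy of~\cite{AAGMV}; the racks with seven elements
were out of reach in the pointed case.

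In this paper we show that the semisimplicity observed in~\cite{HV} is a general
phenomenon. Our main result is Theorem~\ref{thm:main}:

\begin{quote}
\emph{Let $V=V_1\oplus\dots\oplus V_\theta$ be a sum of simple complex
Yetter--Drinfeld modules over a finite group. Assume that the Nichols algebra
$B(V)$ is finite-dimensional and that each $B(V_i)$ has an invariant defining
relation. Then $B(V)$ has a semisimple PBW deformation.}
\end{quote}

The relations may have any degree, and no basis of $B(V)$ is needed. The
hypothesis on the relations cannot be dropped, but it holds for all twelve
examples. Hence each of them is a degeneration of a semisimple algebra, and every
affine family of PBW deformations containing ours is generically semisimple. We
determine the simple factors in all cases except the three of dimension $576$,
where two possibilities remain. We do not classify all PBW deformations, and we do
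not compute the non-semisimple locus in families with several parameters.

Our deformation $A$ carries a left and a right coaction of $B(V)$, and each of
them filters the radical of $A$. We construct a derivation of $A$ that acts by
positive scalars on the layers of the first filtration and by negative scalars on
the layers of the second. Thus the radical is zero. The derivation is modelled on
the quantum coadjoint action of~\cite{DK}. That the scalars are non-zero follows
from a trace formula and from the hard Lefschetz theorem, which becomes available
through the work of Kapranov and Schechtman~\cite{KS1,KS2}.

\medskip
Section~\ref{section:preliminaries} fixes the notation and states the two
geometric results that we use. In Section~\ref{section:antipode} we prove that
the square of the antipode detects all defining relations of a Nichols algebra,
see Theorem~\ref{thm:nu}. The deformation and its derivation are constructed in
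Section~\ref{section:extension}. Section~\ref{section:semisimple} contains the
trace formula, Proposition~\ref{pro:trace}, and the proof of
Theorem~\ref{thm:main}. The twelve examples are treated in
Section~\ref{section:examples}, see Theorem~\ref{thm:twelve} and
Table~\ref{tab:twelve}.

\medskip
Our results suggest two further problems.

\begin{problem}
Let $V$ be a simple Yetter--Drinfeld module over a finite group generated by its
support, and assume that $\dim B(V)<\infty$. Decide, without using a
classification, whether $B(V)$ must have an invariant relation over the image of
the group in $\mathrm{GL}(V)$.
\end{problem}

\begin{problem}
Compute the discriminant of the deformations attached to the affine racks with
five and seven elements when the quadratic relations are deformed as well.
\end{problem}

\section{Preliminaries}
\label{section:preliminaries}

We work over $\C$. Let $G$ be a finite group and let $\cC$ be the semisimple
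braided category of Yetter--Drinfeld modules over $G$, with braiding
$c(x\ot y)=g\cdot y\ot x$ for $x$ of degree $g$.

\subsection{Nichols algebras}

Our general reference is~\cite{HS}. An element of an object of $\cC$ is
\emph{invariant} if it is fixed by $G$ and has degree $1\in G$. The braiding of an
invariant element with any other element is the flip. Tensor products of algebras
in $\cC$ are braided, but $[a,b]$ always means $ab-ba$. In a connected graded Hopf
algebra we write $\bD a=\Delta a-a\ot1-1\ot a$ for $a$ of positive degree. The
antipode $S$ and the product $m$ satisfy
\begin{equation}\label{eq:S2}
S^2m=mc^2(S^2\ot S^2),\qquad \Delta S^2=c^2(S^2\ot S^2)\Delta .
\end{equation}

Let $V\in\cC$ be finite-dimensional. Let $T=T(V)$ be its tensor algebra and let
$T^c=T^c(V)$ be the graded dual of $T(V^*)$. We call their usual grading the
\emph{length}. The space of primitive elements of $T^c$ is $V$. The Nichols
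algebra $B=B(V)=T/I$ is the subalgebra of $T^c$ generated by $V$, and its graded
dual is $B^*=B(V^*)$. The braid group acts on $V^{\ot n}$ through a finite
group~\cite{ERW}. By~\eqref{eq:S2}, $S^2$ acts on $T_n$ and on $T^c_n$ as the full
twist, so it has finite order there.

For $n\ge2$ put
\[
R_n=I_n/(VI+IV)_n,\qquad P_n=\{\psi\in T_n^c\mid \bD\psi\in B\ot B\}.
\]
Thus $R_n$ is the space of defining relations of length $n$. Let $B^{(n)}$ be the
quotient of $T$ by the ideal generated by all $I_k$ with $k<n$. It is a Hopf
algebra that agrees with $B$ in lengths less than $n$. The kernel of
$B^{(n)}_n\to B_n$ is $R_n$, and it consists of primitive elements. Since
$P_n(V^*)$ is the annihilator of $(VI+IV)_n$, we have
\begin{equation}\label{eq:dual}
P_n(V^*)/B_n(V^*)\simeq R_n(V)^*.
\end{equation}

\begin{defn}
We say that $B(V)$ has an \emph{invariant relation} of length $n$ if $R_n$ contains
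a non-zero invariant element. Equivalently, there is a non-zero morphism
$\lambda\colon R_n\to\C$ in $\cC$.
\end{defn}

\subsection{Perverse sheaves}

Let $\fB$ be the linear braided category generated by a universal connected
graded bialgebra with components $[1],[2],\dots$. Fix $n\ge2$ and let $\fB_n$ be
the full subcategory on the objects $[n_1]\ot\dots\ot[n_p]$ with
$n_1+\dots+n_p=n$. A connected graded braided Hopf algebra $E$ defines a linear
functor $F_E$ on $\fB_n$ with values $E_{n_1}\ot\dots\ot E_{n_p}$. The antipode on
$[n]$ is a morphism of $\fB_n$, since it is a linear combination of composites of
coproducts and products.

Let $X\simeq\C^{n-1}$ be the space of effective divisors of degree $n$ on $\C$ with
barycentre zero, stratified by multiplicities. Let $i\colon\{0\}\to X$ be the
inclusion of the smallest stratum. The $n$-th symmetric power of $\C$ is
$X\times\C$, so the result of Kapranov and Schechtman can be stated on $X$;
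see~\cite[Theorem~1.3]{KS2} and~\cite[\S3.3]{KS1}.

\begin{thm}\label{thm:KS}
There is an equivalence $F\mapsto\cP(F)$ from the category of linear functors from
$\fB_n$ to finite-dimensional vector spaces to the category of perverse sheaves on
$X$ constructible for this stratification. On the open stratum, $\cP(F)$ is given
by the action of the braid group on $F([1]^{\ot n})$, up to the sign character. The
functor with value $\C$ at $[n]$ and $0$ elsewhere corresponds to the skyscraper
sheaf $\C_0$ at the origin.
\end{thm}

The group $\T=\C^\times$ acts on $X$ by dilations and preserves the strata. Hence
each of these perverse sheaves has a natural \emph{monodromy} automorphism
$M$~\cite{Ve}, and it is $\T$-equivariant if and only if $M=1$. We transport $M$ to
the functors $F$. On $F([1]^{\ot n})$ it is the full twist.

Write $H^*_\T(\mathrm{pt})=\C[u]$ with $\deg u=2$. The next statement is the local
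form of the hard Lefschetz theorem.

\begin{thm}\label{thm:BL}
Let $\cQ$ be the intersection complex of a $\T$-equivariant local system with
finite monodromy on the open stratum of $X$. Let $K=H^*_\T(i^*\cQ)$ and
$K'=H^*_\T(i^!\cQ)$.
\begin{enumerate}
\item $K$ is free over $\C[u]$, and $K/uK=H^*(i^*\cQ)$ lies in degrees $\le-1$.
\item $K'$ lies in degrees $\ge1$, and the natural map $K'\to K$ is injective.
\item $u^k\colon(K/K')^{-1-k}\to(K/K')^{-1+k}$ is bijective for all $k\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
For constant coefficients on an affine variety with a $\T$-action of positive
weights, this is the fundamental example of Bernstein and Lunts~\cite[\S14]{BL}.
Let $Y$ be the normalization of $X$ in the finite Galois cover defined by the local
system. The action of $\T$ lifts to $Y$ and has positive weights. Now $\cQ$ is a
direct summand of a sum of copies of the direct image of the intersection complex
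of $Y$, and the claims pass to direct summands.
\end{proof}

\section{The square of the antipode}
\label{section:antipode}

In this section $B$ need not be finite-dimensional. The following identity appears
in~\cite[Proposition~5.8]{AS}, where it is also obtained by deforming the braiding.
We include a proof that depends only on Theorem~\ref{thm:KS}.

\begin{lem}\label{lem:monodromy}
Let $E$ be a connected graded Hopf algebra in $\cC$ with finite-dimensional
components. Then $M=S^2$ on $F_E([n])=E_n$.
\end{lem}

\begin{proof}
The equality $M=S^2$ on $F([n])$ passes to subquotients of $F$. It holds for a
tensor algebra $T(W)$ on primitive generators of length one, in any braided
category of modules. Indeed, the product $W^{\ot n}\to T(W)_n$ is bijective and
commutes with $M$, and both operators are the full twist. So it suffices to realize
$F_E$ as a subquotient of a functor of this kind.

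Let $\cO=\C[[s]]$. Consider Yetter--Drinfeld modules over $\cO G$ that are free over
$\cO$ and have an additional grading, called the charge. On elements of charges $k$
and $l$ we use the braiding $e^{kls}c$. Let $H=T(E^+)\ot\cO$, where $E_k$ has degree
and charge $k$. Extending the coproduct of $E$ multiplicatively makes $H$ a Hopf
algebra in this category, and $E$ is a quotient of $H/sH$.

Filter $H$ by the powers of $H^+$. By~\eqref{eq:S2}, $S^2$ acts on the piece
$E_{k_1}\ot\dots\ot E_{k_p}\ot\cO$ as the full twist. This is the identity if $p=1$.
If $p\ge2$, it is a constant invertible matrix times $e^{ts}$ with $t>0$, so $1$ is
not an eigenvalue. For the same reason $1$ is not an eigenvalue of
$c^2(S^2\ot S^2)$ on $H^+\ot H^+$. Let $Q=\ker(S^2-1)\cap H^+$. Then $Q$ consists of
primitive elements by~\eqref{eq:S2}, and $T(Q)\to H$ becomes bijective after
inverting $s$. Choose $j$ with $s^jF_H\subseteq F_{T(Q)}$. Then
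$F_H/sF_H\simeq s^jF_H/s^{j+1}F_H$ is a subquotient of $F_{T(Q)}/s^{j+1}F_{T(Q)}$.

Finally let $W=Q_1\oplus\dots\oplus Q_n\oplus\cO w$. Here $w$ is invariant of charge
$0$, each $Q_k$ keeps its charge, and all of $W$ is placed in length one. For
$y\in Q_k$ the element $(\operatorname{ad}w)^{k-1}(y)$ of $T(W)$ is primitive of
length $k$. This defines a morphism $F_{T(Q)}\to F_{T(W)}$. It is split injective
over $\cO$, as one sees from the words $w^{k_1-1}y_1\cdots w^{k_p-1}y_p$. Hence it
stays injective modulo $s^{j+1}$, and the lemma follows.
\end{proof}

Let $\psi\in P_n$ and write $\bD\psi=J=\sum J'\ot J''$. All tensor factors have
length less than $n$, so we may regard $J$ as an element of $B^{(n)}\ot B^{(n)}$.
Define
\begin{equation}\label{eq:nu}
U=\sum S(J')J''\in B^{(n)}_n,\qquad \nu(\psi)=U-S(U).
\end{equation}
One can adjoin freely to $B^{(n)}$ an element $\psi$ with $\bD\psi=J$. In the
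resulting Hopf algebra the antipode axioms give
\begin{equation}\label{eq:U}
U=-\psi-S\psi=\sum J'S(J''),\qquad S^2\psi=\psi+\nu(\psi).
\end{equation}
The same formulas hold in $T^c$, with $U$ replaced by its image in $B$.
Consequently $S^2$ acts trivially on $P_n/B_n$, so each class has a representative
fixed by $S^2$. For such a representative $\nu(\psi)\in R_n$. If $\psi\in B_n$ is
fixed by $S^2$, then it has a fixed lift to $B_n^{(n)}$, and $\nu(\psi)=0$. Thus we
obtain a morphism $\nu\colon P_n/B_n\to R_n$ in $\cC$.

\begin{thm}\label{thm:nu}
The map $\nu\colon P_n/B_n\to R_n$ is bijective for all $n\ge2$.
\end{thm}

\begin{proof}
By~\eqref{eq:dual}, it suffices to prove injectivity for $V$ and for $V^*$. Let $P$
be a complement of $B_n$ in $P_n$ that is fixed pointwise by $S^2$. Let $E$ be
obtained by freely adjoining $P$ to $B^{(n)}$. Suppose that $0\ne\psi\in P$ and
$\nu(\psi)=0$. Let $F\subseteq F_E$ be the subfunctor containing $F_{B^{(n)}}$ with
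$F([n])=B_n^{(n)}\oplus\C\psi$.

The monodromy has finite order on $F_{B^{(n)}}$, since all values of this functor
are quotients of $V^{\ot n}$. It fixes $\psi$ by Lemma~\ref{lem:monodromy}
and~\eqref{eq:U}. Hence it has finite order on $F$, and the summand of $\cP(F)$ on
which $M=1$ is equivariant. This summand has a filtration with successive quotients
\[
R_n\ot\C_0,\qquad \cQ,\qquad \C_0,
\]
where $\cQ$ is the corresponding summand of $\cP(F_B)$. The functor $F_B$ has no
non-zero subfunctor or quotient vanishing at $[1]^{\ot n}$. So $\cQ$ is an
intersection complex and Theorem~\ref{thm:BL} applies. The filtration gives classes
\[
a\in\Ext^1_\T(\C_0,\cQ)=(K')^1,\qquad b\in\Ext^1_\T(\cQ,R_n\ot\C_0)
\]
with $b\circ a=0$. Moreover $a\ne0$. Indeed, $F/R_n$ is a subfunctor of $F_{T^c}$,
and $T^c$ has no primitive elements of length $n$.

We claim that $b$ induces an injection $H^{-1}(i^*\cQ)\to R_n$. Let $F'$ be any
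extension of $F_B$ by the functor corresponding to $\C_0$. The iterated product
$V^{\ot n}\to F'([n])$ factors through $B_p\ot B_{n-p}$ for all $0<p<n$. Hence it
induces a map $B_n^{(n)}\to F'([n])$, and thus a morphism $F_{B^{(n)}}\to F'$ over
$F_B$. Therefore $R_n^*$ maps onto $\Ext^1(\cQ,\C_0)=H^{-1}(i^*\cQ)^*$, which is the
claim.

Now $b$ defines a $\C[u]$-linear map $K\to R_n\ot\C[u]$ which kills $a$. By
Theorem~\ref{thm:BL}(1) we have $K^1=uK^{-1}$, and by the claim the kernel of $b$ on
$K^{-1}$ is $uK^{-3}$. So $a=u^2y$ for some $y\in K^{-3}=(K/K')^{-3}$. Since
$a\in K'$, Theorem~\ref{thm:BL}(3) gives $y=0$. This contradicts $a\ne0$.
\end{proof}

\begin{cor}\label{cor:normal}
Let $\psi\in P_n$ be invariant and fixed by $S^2$. Then $[\psi,B]\subseteq B$ in
$T^c$.
\end{cor}

\begin{proof}
Let $x\in V$, $y=[\psi,x]$ and $J=\bD\psi$. Since $\psi$ is invariant,
\[
\bD y=[J,\Delta x]\in B\ot B,\qquad S^2y=y.
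\]
Adjoin $\psi$ freely to $B^{(n+1)}$. This algebra agrees with $B$ in lengths at most
$n$, so $S^2\psi=\psi$ holds in the enlarged algebra too. The two displayed
equations remain valid there. Hence $\nu(y)=S^2y-y=0$, and $y\in B$ by
Theorem~\ref{thm:nu}.
\end{proof}

\section{A central extension}
\label{section:extension}

From now on $V=V_1\oplus\dots\oplus V_\theta$, where each $V_k$ is simple, and
$\dim B<\infty$. We give $V_k$ the \emph{multidegree} $\alpha_k$, the $k$-th basis
vector of $\Z^\theta$. Fix integers $h_1,\dots,h_\theta\ge2$ and morphisms
\[
\lambda_i\colon R_{h_i}(V_i)\to\C,\qquad 1\le i\le\theta,
\]
not all zero. Let $h=h_1\cdots h_\theta$ and give $V_k$ the \emph{weight} $h/h_k$.
Then the multidegree $h_i\alpha_i$ has weight $h$ for all $i$. If $\theta=1$, weight
and length coincide.

By~\eqref{eq:dual}, $\lambda_i$ is represented by an invariant functional
$\phi_i\in P_{h_i}(V^*)$ on $T$, supported in multidegree $h_i\alpha_i$. We choose it
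fixed by $S^2$, with $\phi_i=0$ if $\lambda_i=0$. Let $\phi=\sum_i\phi_i$ and let $C$
be the subalgebra of $T^c(V^*)$ generated by $B^*$ and $\phi$. It is a Hopf
subalgebra, graded by weight.

\begin{defn}\label{def:A}
Let $\tB=T/C^\perp$. Let $z\in\tB$ be the image of an element $f\in I$ of weight $h$
with $\phi(f)=1$, and let $A(\lambda)=\tB/(z-1)$.
\end{defn}

\begin{lem}\label{lem:tB}
The element $z$ is independent of $f$, and it is invariant, primitive and central.
The algebra $\tB$ is free over $\C[z]$, and $\tB/(z)=B$. There are no non-zero
primitive elements of weight greater than $h$ in $\tB$.
\end{lem}

\begin{proof}
In weights less than $h$ we have $C=B^*$, and in weight $h$ only $\phi$ is added.
Hence $\tB$ agrees with $B$ below weight $h$, and the kernel of $\tB\to B$ in weight
$h$ is $\C z$. So $z$ is well defined, invariant and primitive. The algebra $C$ is
generated in weights at most $h$, which gives the last claim. For $x\in V$ the
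element $[x,z]$ is primitive, hence zero.

The operator $\partial=(\phi\ot1)\Delta$ on $\tB$ is locally nilpotent and satisfies
$\partial(za)=z\partial(a)+a$. As the characteristic is zero, $\tB$ is free over
$\C[z]$. By Corollary~\ref{cor:normal} for $V^*$, we have
\begin{equation}\label{eq:C}
C=\sum_{k\ge0}B^*\phi^k.
\end{equation}
Comparing Hilbert series gives $\dim\tB/(z)\le\dim B$. Thus the surjection
$\tB/(z)\to B$ is bijective.
\end{proof}

We write $A=A(\lambda)$. It is an algebra in $\cC$ of dimension $\dim B$, graded by
the weight modulo $h$. The coproduct of $\tB$ induces algebra maps
\[
\rho_l\colon A\to B\ot A,\qquad \rho_r\colon A\to A\ot B,
\]
which are coactions. Define
\[
\can_l(a\ot b)=\rho_l(a)(1\ot b),\qquad \can_r(a\ot b)=(a\ot1)\rho_r(b).
\]

\begin{pro}\label{pro:PBW}
The algebra $A$ is a PBW deformation of $B$ in $\cC$. The maps $\can_l$ and $\can_r$
are bijective, and the coinvariants of each coaction are the scalars.
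\end{pro}

\begin{proof}
Filter $A$ by the length of words in $V$. Taking the component of $\rho_l$ in
$B_n\ot1$ defines a surjective algebra map $\operatorname{gr}A\to B$. It is bijective
because the dimensions agree. For $y,w\in\tB$ we have
\begin{equation}\label{eq:can}
\begin{aligned}
\can_l\big(y_{(1)}\ot S(y_{(2)})w\big)&=y\ot w,\\
\can_r\big(yS(w_{(1)})\ot w_{(2)}\big)&=y\ot w.
\end{aligned}
\end{equation}
So both maps are surjective, hence bijective. If $a$ is coinvariant, then $a\ot1$ and
$1\ot a$ have the same image, so $a$ is a scalar.
\end{proof}

\begin{rem}\label{rem:presentation}
Let $\theta=1$ and assume that $I$ is generated in lengths at most $h$. Then $A$ is
presented by the relations $f=0$ for $f\in I_k$, $k<h$, and $f=\lambda(f)$ for
$f\in I_h$. Indeed, the algebra so presented maps onto $A$ and has dimension at most
$\dim B$.
\end{rem}

Next we construct derivations. For each $i$ let $\psi_i\in P_{h_i}(V_i)$ be invariant
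and fixed by $S^2$. By Corollary~\ref{cor:normal}, $[\psi_i,V]\subseteq B$. Choose an
invariant lift $J_i\in T^+\ot T^+$ of $\bD\psi_i$ and a morphism
$\delta_i\colon V\to T$ lifting $[\psi_i,-]$, both homogeneous of multidegree
$h_i\alpha_i$. For $x\in V$ put
\[
\omega_i(x)=\bD\delta_i(x)-[J_i,\Delta x]\in T^+\ot T^+.
\]
The morphisms $\kappa_i'=(1\ot\phi_i)\omega_i$ and $\kappa_i''=(\phi_i\ot1)\omega_i$
preserve each $V_k$. Hence $\kappa_i=\frac12(\kappa_i'-\kappa_i'')$ acts on $V_k$ by a
scalar $c_{ik}$. Note that $c_{ik}$ is computed from $\phi_i$, $J_i$ and $\delta_i$
inside the tensor algebra of $V_i+V_k$.

\begin{lem}\label{lem:defect}
The image of $\omega_i(x)$ in $\tB\ot\tB$ is $\kappa_i'(x)\ot z+z\ot\kappa_i''(x)$.
\end{lem}

\begin{proof}
Let $x\in V_k$. The image of $\omega_i(x)$ in $B\ot B$ is zero. So $\omega_i(x)$ is a
sum of terms $f\ot a$ and $a\ot f$, where $f\in I$ and $a\in T^+$ have multidegrees
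adding up to $h_i\alpha_i+\alpha_k$. By~\eqref{eq:C}, $f$ vanishes in $\tB$ unless its
multidegree is at least $h_j\alpha_j$ for some $j$. Since $h_j\ge2$, this forces
$j=i$, $\deg f=h_i\alpha_i$ and $a\in V_k$. In that case the image of $f$ is
$\phi_i(f)z$.
\end{proof}

For $t_1,\dots,t_\theta\in\C$ let $J=\sum t_iJ_i$, regarded in $\tB\ot\tB$. Let
$\kappa$ be the derivation of $T$ that extends $\sum t_i\kappa_i$. It preserves $I$.

\begin{pro}\label{pro:derivation}
Assume that $\kappa$ preserves $C^\perp$. Then $\tB$ has a derivation $\delta$ in $\cC$
which raises weights by $h$ and satisfies $\delta(z)=0$ and
\begin{equation}\label{eq:delta}
\Delta\delta(a)=(\delta\ot1+1\ot\delta+\kappa\ot z-z\ot\kappa)\Delta a+[J,\Delta a]
\end{equation}
for all $a\in\tB$. Here $z$ acts by multiplication.
\end{pro}

\begin{proof}
Let $\delta\colon T\to\tB$ be the derivation along the projection defined by
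\[
\delta(x)=\sum_it_i\Big(\delta_i(x)-\tfrac12z(\kappa_i'+\kappa_i'')(x)\Big),
\qquad x\in V.
\]
Since $\bD(zx)=z\ot x+x\ot z$, Lemma~\ref{lem:defect} gives~\eqref{eq:delta} for
$a\in V$. Both sides of~\eqref{eq:delta} are derivations $T\to\tB\ot\tB$ along
$\Delta$. Hence the formula holds for all $a\in T$.

Suppose that $f\in C^\perp$ is homogeneous of minimal weight with $\delta(f)\ne0$.
Since $C^\perp$ is a $\kappa$-stable coideal,~\eqref{eq:delta} shows that $\delta(f)$
is primitive. Its weight exceeds $h$, contrary to Lemma~\ref{lem:tB}. So $\delta$
descends to $\tB$. Finally $\kappa(z)\in\C z$, so $\delta(z)$ is primitive
by~\eqref{eq:delta}. Hence $\delta(z)=0$.
\end{proof}

The derivation $\delta$ descends to $A$ and to $B$. From~\eqref{eq:delta} we get, for
$a\in A$,
\begin{align}
\label{eq:left}
\rho_l\delta(a)&=(\delta\ot1+1\ot\delta+\kappa\ot1)\rho_l(a)+[J,\rho_l(a)],\\
\label{eq:right}
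\rho_r\delta(a)&=(\delta\ot1+1\ot\delta-1\ot\kappa)\rho_r(a)+[J,\rho_r(a)].
\end{align}

\section{The semisimple deformation}
\label{section:semisimple}

We keep the notation of Section~\ref{section:extension}. Left and right
multiplication by $a$ are denoted by $\Lm_a$ and $\Rm_a$.

\begin{pro}\label{pro:trace}
Assume that $\lambda_k=0$ for all $k\ne i$. Let $\kappa$ be the derivation extending
$\kappa_i$. Then
\[
2\tr(\kappa|_B)=\lambda_i(\nu(\psi_i))\dim B.
\]
\end{pro}

\begin{proof}
In this case $\tB$ is graded by multidegree. So $\kappa$ preserves $C^\perp$, and
Proposition~\ref{pro:derivation} applies with $J=J_i=\sum J'\ot J''$. Let $D=\dim B$.
By~\eqref{eq:left},
\begin{multline*}
\can_l(\delta a\ot b+a\ot\delta b)\\
=(\delta\ot1+1\ot\delta+\kappa\ot1+\Lm_J)\can_l(a\ot b)-\rho_l(a)J(1\ot b).
\end{multline*}
We take traces. The operators $\delta\ot1$ and $\Lm_J$ on $B\ot A$ raise the weight of
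the first factor, so they have trace zero. By~\eqref{eq:can}, the last term
corresponds under $\can_l$ to the operator
\[
\sum\Rm_{J'_{(1)}}\ot\Lm_{S(J'_{(2)})J''}
\]
on $A\ot A$. Multiplication by an element of weight strictly between $0$ and $h$ has
trace zero on $A$. So this operator has trace $D\tr\Lm_U$, where $U$ is the image of
the element in~\eqref{eq:nu}. After division by $D$ we obtain
\[
\tr(\delta|_A)=\tr(\kappa|_B)-\tr\Lm_U.
\]
In the same way~\eqref{eq:right} gives
\begin{multline*}
\can_r(\delta a\ot b+a\ot\delta b)\\
=(\delta\ot1+1\ot\delta-1\ot\kappa-\Rm_J)\can_r(a\ot b)+(a\ot1)J\rho_r(b).
\end{multline*}
Using~\eqref{eq:can} and~\eqref{eq:U} we find
$\tr(\delta|_A)=-\tr(\kappa|_B)+\tr\Rm_U$. Therefore
\[
2\tr(\kappa|_B)=\tr\Lm_U+\tr\Rm_U.
\]

Now consider traces on the free $\C[z]$-module $\tB$. The element $U$ has weight $h$,
so the traces of $\Lm_U$ and $\Rm_U$ are multiples of $z$. Since $U$ is invariant,
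$\Lm_{S(U)}=S\Rm_US^{-1}$. Since $S(z)=-z$, it follows that
$\tr\Lm_{S(U)}=-\tr\Rm_U$. Finally $U-S(U)=\lambda_i(\nu(\psi_i))z$ in $\tB$. Setting
$z=1$ gives $\tr\Lm_U+\tr\Rm_U=\lambda_i(\nu(\psi_i))D$.
\end{proof}

\begin{lem}\label{lem:matrix}
Assume that $\lambda_i(\nu(\psi_i))=2$ for all $i$. Then the matrix $(c_{ik})$ is
invertible.
\end{lem}

\begin{proof}
For $Y\subseteq\{1,\dots,\theta\}$ and $k\in Y$, let $m_k^Y>0$ be the mean value of the
$k$-th coordinate of the multidegree on a homogeneous basis of
$B(\bigoplus_{j\in Y}V_j)$. Apply Proposition~\ref{pro:trace} to this Nichols algebra
and to the single functional $\lambda_i$. We obtain
\begin{equation}\label{eq:mean}
\sum_{k\in Y}c_{ik}m_k^Y=1\qquad\text{for all $i\in Y$.}
\end{equation}
The case $Y=\{i\}$ shows that $c_{ii}>0$. Let $k\ne i$. The algebra $B(V_i\oplus V_k)$
is a graded free module over $B(V_i)$, so $m_i^{\{i,k\}}\ge m_i^{\{i\}}$. Hence
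$c_{ik}$ is real and $c_{ik}\le0$. For $Y=\{1,\dots,\theta\}$,
Equation~\eqref{eq:mean} now says that $(c_{ik}m^Y_k)$ is strictly diagonally
dominant.
\end{proof}

We come to the main result of the paper.

\begin{thm}\label{thm:main}
Let $V=V_1\oplus\dots\oplus V_\theta$ be a sum of simple Yetter--Drinfeld modules over a
finite group such that $\dim B(V)<\infty$. For each $i$ let
$\lambda_i\colon R_{h_i}(V_i)\to\C$ be a non-zero morphism in $\cC$. Then $A(\lambda)$
is a semisimple PBW deformation of $B(V)$ in $\cC$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:nu} we can choose the $\psi_i$ with $\lambda_i(\nu(\psi_i))=2$. By
Lemma~\ref{lem:matrix} we can choose $t_1,\dots,t_\theta$ such that $\kappa$ multiplies
each homogeneous element by its weight. Then $\kappa$ preserves $C^\perp$, and
Proposition~\ref{pro:derivation} provides a derivation $\delta$ of $A$.

Let $\fr$ be the radical of $A$. It is stable under all automorphisms, hence under $G$
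and $\delta$. It is also $G$-graded, being the kernel of the form
$(a,b)\mapsto\tr\Lm_{ab}$. So $\bar A=A/\fr$ is an algebra in $\cC$. The derivation
induced by $\delta$ on the semisimple algebra $\bar A$ is $[v,-]$ for some $v\in\bar A$.
As $\delta$ is a morphism in $\cC$, we may replace $v$ by its component of degree
$1\in G$ and then average over $G$. Thus we may assume that $v$ is invariant. Lift $v$
to $\tilde v\in A$ and put $\delta'=\delta-[\tilde v,-]$.

Let $\pi\colon A\to B\ot\bar A$ be the algebra map induced by $\rho_l$. Its kernel is a
subcomodule contained in $\fr$. A non-zero comodule over the connected coalgebra $B$
has non-zero coinvariants, so $\pi$ is injective by Proposition~\ref{pro:PBW}. Define
\[
A^k=\pi^{-1}(B_{\ge k}\ot\bar A),
\]
where $B_{\ge k}$ is the span of the elements of weight at least $k$. Then $A^1=\fr$
and $A^k=0$ for large $k$.

Let $a\in A^k$ and calculate modulo $B_{\ge k+1}\ot\bar A$. In~\eqref{eq:left} the terms
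involving $\delta\ot1$ and $J$ disappear. Moreover $\pi(\tilde v)\in1\ot v+B^+\ot\bar A$.
Since $v$ is invariant, the commutator with $1\ot v$ equals $1\ot\delta$ on
$B\ot\bar A$. Therefore
\[
\pi(\delta'a)\equiv(\kappa\ot1)\pi(a)\equiv k\,\pi(a).
\]
So $\delta'$ acts on $A^k/A^{k+1}$ as the scalar $k$. Hence all eigenvalues of $\delta'$
on $\fr$ are positive integers.

The same argument applies to $\rho_r$, with the same $\delta'$. By~\eqref{eq:right}, it
shows that all eigenvalues of $\delta'$ on $\fr$ are negative integers. We conclude
that $\fr=0$.
\end{proof}

\begin{rem}
(1) For an exterior algebra, Theorem~\ref{thm:main} is the semisimplicity of a
nondegenerate Clifford algebra. For the positive part of a small quantum group, the
invariant relations are the powers of the generators, and $A(\lambda)$ is a fibre of
the algebra studied in~\cite{DKP}.

(2) The hypothesis on the relations cannot be omitted. Let $q\ne\pm1$ be a root of
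unity and let $B=\C\langle x,y\rangle/(x^2,y^2,xy-qyx)$. This is a Nichols algebra over
a finite abelian group. A semisimple PBW deformation would be non-commutative of
dimension four, hence isomorphic to $\C^{2\times2}$. Then $x+y$ would satisfy a
quadratic equation, whereas $(x+y)^2\ne0$ in $B$.
\end{rem}

We now describe the simple factors.

\begin{pro}\label{pro:blocks}
In the situation of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item A central element of $A$ which is fixed by $G$, or has degree $1\in G$, is a
scalar.
\item $A\simeq(\C^{\ell\times\ell})^r$, where $r$ is the index of a subgroup of $G$. In
particular, $\dim B=r\ell^2$.
\item $A\simeq\C^{p\times p}\ot\C_\sigma F$ for some $p$, some subgroup $F$ of $G$ and
some $2$-cocycle $\sigma$ on $F$. There are $g_1,\dots,g_p\in G$ such that
$E_{jk}\ot f$ has degree $g_j^{-1}fg_k$ for all $f\in F$.
\end{enumerate}
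\end{pro}

\begin{proof}
It suffices to prove (1) for idempotents. If a central idempotent $e$ is fixed by $G$,
then $e\ot1$ is central in $A\ot B$. The idempotent $\rho_r(e)$ is congruent to it
modulo a nilpotent ideal, so $\rho_r(e)=e\ot1$ and $e$ is a scalar. If $e$ has degree
$1$, use $1\ot e$ and $\rho_l$ instead.

By (1), $G$ permutes the simple factors transitively, which gives (2). Again by (1),
$A$ has no non-trivial $G$-graded ideals. So (3) is the structure theorem for graded
simple algebras~\cite{BSZ}.
\end{proof}

\begin{cor}\label{cor:generic}
In an affine family of PBW deformations of $B$ that contains $A(\lambda)$, the members
over a dense open set are isomorphic to $(\C^{\ell\times\ell})^r$. All members satisfy
the polynomial identities of $\C^{\ell\times\ell}$.
\end{cor}

\begin{proof}
The structure constants are polynomial in the parameters. So is the discriminant of
the trace form, and it does not vanish at $A(\lambda)$. Its non-vanishing locus is
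connected, and semisimple algebras are rigid. Satisfying a given polynomial identity
is a closed condition.
\end{proof}

\section{The twelve known Nichols algebras}
\label{section:examples}

The examples are listed in Table~\ref{tab:twelve}; see~\cite{AHV} for their history.
In each case $V$ is simple, and we take for $G$ the subgroup of $\mathrm{GL}(V)$
generated by the action of the support. Here $\mathcal T$ is the tetrahedron rack. The
cocycle is $-1$ on $\mathcal T$ and on the affine racks, except in the third row.

\begin{table}[ht]
\caption{The semisimple deformations.}
\label{tab:twelve}
\small
\begin{tabular}{l|c|r|c|c}
Rack & $G$ & $\dim B$ & $h$ & $A(\lambda)$\\
\hline
transpositions in $\Sym_3$ & $\Sym_3$ & $12$ & $2$ & $(\C^{2\times2})^3$\\
$\mathcal T$ & $\mathbb A_4\times C_2$ & $72$ & $6$ & $(\C^{6\times6})^2$\\
$\mathcal T$, non-constant cocycle & $\mathrm{SL}(2,3)$ & $5184$ & $6$ & $\C^{72\times72}$\\
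$\Aff(5,2)$, $\Aff(5,3)$ & $C_5\rtimes C_4$ & $1280$ & $4$ & $(\C^{16\times16})^5$\\
$\Aff(7,3)$, $\Aff(7,5)$ & $C_7\rtimes C_6$ & $326592$ & $6$ & $(\C^{216\times216})^7$\\
transpositions in $\Sym_4$ (two) & $\Sym_4$ & $576$ & $2$ & $\C^{24\times24}$ or $(\C^{12\times12})^4$\\
$4$-cycles in $\Sym_4$ & $\Sym_4$ & $576$ & $2$ & $\C^{24\times24}$ or $(\C^{12\times12})^4$\\
transpositions in $\Sym_5$ (two) & $\Sym_5$ & $8294400$ & $2$ & $\C^{2880\times2880}$
\end{tabular}
\end{table}

For the six examples over symmetric groups, $V$ has a basis $(x_g)$ indexed by the
support, and $\sum_gx_gx_{g^{-1}}$ is an invariant quadratic relation. For the other
six we use the known minimal presentations. In each of them there is exactly one
defining relation $z$ of the length $h$ given in the table, and all other defining
relations are shorter; see~\cite{AG,Gr,HLV} and~\cite[\S4.1]{GV}. Thus $R_h=\C z$ is a
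one-dimensional Yetter--Drinfeld module.

\begin{lem}\label{lem:affine}
For $\mathcal T$ and the four affine racks with cocycle $-1$, the module $R_h$ is
trivial.
\end{lem}

\begin{proof}
The modules of $\Aff(5,3)$ and $\Aff(7,5)$ are dual to those of $\Aff(5,2)$ and
$\Aff(7,3)$. By~\eqref{eq:dual} and Theorem~\ref{thm:nu}, $R_h(V^*)\simeq R_h(V)^*$. So
it suffices to consider $\Aff(5,2)$, $\Aff(7,3)$ and $\mathcal T$. We calculate in
$B^{(h)}$, where all generators have square zero.

For $\Aff(5,2)$ we have $z=(ab)^2+(ba)^2$ for two generators $a,b$. Hence $az=za$. In
the other two cases
\[
z=(abc)^2+(bca)^2+(cab)^2
\]
for three generators $a,b,c$. Any two distinct generators $x,y$ occur in a relation
$xy+yw+wx=0$, which implies $xyx=yxy$. Hence
\[
az-za=a(cab)^2-(cab)^2a=0,
\]
because $cabc\,aba=ca\,bcb\,ab=cac\,bcab=aca\,bcab$.

Let $g$ and $\gamma$ be the degrees of $a$ and $z$ in $G$. Since $z$ is primitive,
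\[
0=\Delta(az-za)=(g\cdot z-z)\ot a+(a-\gamma\cdot a)\ot z.
\]
So $g\cdot z=z$ and $\gamma\cdot a=a$. The conjugates of $g$ generate $G$, so $G$ fixes
$z$. The element $\gamma$ is central and $a$ generates the $G$-module $V$, so
$\gamma=1$.
\end{proof}

Let $q$ be a primitive third root of unity. By~\cite[Proposition~36]{HLV}, the Nichols
algebra of dimension $5184$ has generators $a,b,c,d$ and relations
\begin{gather*}
a^3=b^3=c^3=d^3=0,\\
ca=q^2ab+qbc,\qquad da=q^2ac+qcd,\\
db=q^2ba-qad,\qquad dc=-qbd-q^2cb,
\end{gather*}
together with $z=0$, where
\begin{align*}
z={}&a^2bcb^2+abcb^2a+bcb^2a^2+cb^2a^2b+b^2a^2bc\\
&+ba^2bcb+bcba^2c+cbabac+cb^2aca.
\end{align*}
The degrees $g_a,g_b,g_c,g_d$ have order three in $G$ and satisfy $g_bg_c=g_ag_b$. The
element $g_d$ acts by $a\mapsto qc$, $b\mapsto-qa$, $c\mapsto-qb$.

\begin{lem}\label{lem:5184}
For the Nichols algebra of dimension $5184$, the module $R_6$ is trivial.
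\end{lem}

\begin{proof}
The degree of $z$ is $g_a^2g_bg_cg_b^2=g_a^3g_b^3=1$. It remains to show that
$g_d\cdot z=z$ in $B^{(6)}$. Expanding $ca^3=0$ and $d(ca-q^2ab-qbc)=0$ with the
quadratic relations gives
\[
b^2ab=-q^2baba-qaba^2,\qquad cba=-qbac-q^2acb.
\]
We use these two rules, the rule for $ca$, and the vanishing of the cubes. Rewriting
the last term of $z$ gives
\begin{equation}\label{eq:z}
\begin{aligned}
z={}&a^2bcb^2+abcb^2a+bcb^2a^2+ba^2bcb+b^2a^2bc\\
&-qcb^2a^2b-qab^2a^2c.
\end{aligned}
\end{equation}
Hence $g_d\cdot z$ is the sum of $aba^2c^2$ and of the following six elements:
\begin{align*}
c^2aba^2={}&bcb^2a^2-qcb^2a^2b+ab^2a^2c-q^2b^2a^2bc-q^2ba^2bcb+babac^2\\
&+q^2aba^2c^2+q^2acb^2ac-qbabc^2b+q^2abac^2b+a^2cbcb,\\
caba^2c={}&q^2ab^2a^2c-qb^2a^2bc-babac^2+qaba^2c^2+q^2ba^2cbc,\\
ac^2aba={}&abcb^2a-q^2acb^2ac+qabac^2b+q^2a^2cbcb,\\
a^2c^2ab={}&a^2bcb^2+qa^2cbcb,\\
-qba^2c^2a={}&-qba^2bcb-q^2ba^2cbc,\\
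qca^2c^2b={}&abac^2b+qbabc^2b.
\end{align*}
Since $1+q+q^2=0$, the sum is the right-hand side of~\eqref{eq:z}.
\end{proof}

\begin{thm}\label{thm:twelve}
Each of the twelve Nichols algebras in Table~\ref{tab:twelve} has a semisimple PBW
deformation, of the form given in the last column. For transpositions it is obtained
by setting $x_g^2=1$, for $4$-cycles by setting $x_gx_{g^{-1}}+x_{g^{-1}}x_g=1$, and in
the other six cases by setting $z=1$. The remaining defining relations are unchanged.
\end{thm}

\begin{proof}
Each algebra has an invariant relation of length $h$ and no longer defining relation.
So Theorem~\ref{thm:main} and Remark~\ref{rem:presentation} apply. It remains to find
the number $r$ of simple factors. By Proposition~\ref{pro:blocks}(2), $r$ is the index
of a subgroup of $G$ and $\dim B/r$ is a square. This gives $r=3$ for $\Sym_3$, $r=7$
for $C_7\rtimes C_6$, $r=1$ for $\Sym_5$, and $r\in\{1,4\}$ for $\Sym_4$. The algebra of
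dimension $72$ is identified in~\cite[\S4]{HV}.

For $C_5\rtimes C_4$ we get $r\in\{5,20\}$. By Proposition~\ref{pro:blocks}(3), $r$ is at
most the number of conjugacy classes of a subgroup of $G$. This number is at most
five, so $r=5$.

For $\mathrm{SL}(2,3)$ we get $r\in\{1,4\}$. Suppose that $r=4$. In
Proposition~\ref{pro:blocks}(3), $|F|$ is then four times a square. So $F$ is cyclic of
order four and contains the central involution $\epsilon$ of $G$. Hence $A$ has an
invertible central element $y$ of degree $\epsilon$. By Proposition~\ref{pro:blocks}(1),
$y^2$ is a scalar and $y$ spans the space of central elements of this degree. So $G$
acts on $y$ by a character of order at most two, which must be trivial. Then $y$ is a
scalar by Proposition~\ref{pro:blocks}(1), a contradiction. Thus $r=1$.
\end{proof}

For solvable groups no assumption on the relations is needed.

\begin{cor}
Let $G$ be a finite solvable group and let $V$ be a simple Yetter--Drinfeld module whose
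support generates $G$. If $B(V)$ is finite-dimensional, then it has a semisimple PBW
deformation in the category of $G$-modules.
\end{cor}

\begin{proof}
If $G$ is cyclic, then $B(V)=\C[x]/(x^N)$, and we set $x^N=1$. Otherwise $G$ is not
nilpotent, since it is generated by one conjugacy class. By~\cite[Theorem~1.2]{AHV}, $V$
is then one of the ten examples in Table~\ref{tab:twelve} with solvable group. Now apply
Theorem~\ref{thm:twelve} to the image of $G$ in $\mathrm{GL}(V)$.
\end{proof}

\end{document}
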